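\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\PiP}{\mathrm{\Pi_2^P}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\Wcf}{W_{\mathrm{cf}}}
\newcommand{\Wreg}{W_{\mathrm{reg}}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\bit}{bit}

\title{Commutative Grammars over Alphabets of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
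Inclusion of Parikh images of context-free grammars is known to be
$\PiP$-complete over a fixed alphabet, and coNEXP-complete over an
unrestricted one. We determine the complexity in the whole range between
these cases. For finite automata with $n$ states and $f(n)$ letters,
inclusion, equivalence and universality are complete for
$\bigcup_c\mathrm{coNTIME}(n^{cf(n^c)})$. For context-free grammars they are
complete for the same class with SAT queries of polynomial length. We also
bound the shortest counterexample to inclusion over $d$ letters. For
context-free grammars it has $(\Theta(n/d))^{d+1}$ bits in the worst case,
with absolute constants. For automata and fixed $d$ it has $n^{d/2}$ bits,
up to a factor $O(\sqrt{\log n})$.
\end{abstract}

\section{Introduction}

The Parikh image $\out(G)\subseteq\N^d$ of a grammar $G$ over $d$ letters
records how often each letter occurs in the words generated by $G$. It is a
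semilinear set \cite{parikh}, so inclusion, equivalence and universality
($\out(G)=\N^d$) of Parikh images are decidable. Huynh \cite{huynh} showed
that equivalence is $\PiP$-hard and in coNEXP.

The exact complexity depends on the alphabet. Kopczy\'nski \cite{kop10} (see
also \cite{kt,kop15}) proved that, for fixed $d$, inclusion is
$\PiP$-complete for context-free grammars and coNP-complete for regular ones.
Both lower bounds hold already for universality over one letter
\cite{cm,sm}. Haase and Hofman \cite{hh} proved that inclusion and
equivalence become coNEXP-complete, even for regular grammars, when the
alphabet is unrestricted. These results leave open what happens in between,
for example with $\log n$ letters and $n$ states. In particular, they do not
tell whether the assumption of a fixed alphabet in \cite{kop10} can be
relaxed at all.

In Theorem \ref{main}, we answer this for every growth rate. Let $f$ be
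nondecreasing and computable in time polynomial in $n$, with
$1\le f(n)\le n$. Put
\[
 \mathcal N_f=\bigcup_{c\ge1}\mathrm{NTIME}\bigl(n^{cf(n^c)}\bigr),
\]
and define $\mathcal N_f^{\SAT}$ in the same way, except that the machine may
also ask a SAT oracle about formulas of length at most $n^c$. Each of
inclusion, equivalence and universality is complete for the class in the
table below.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|cc|l|}
\hline
letters & regular & context-free & \\
\hline
fixed & coNP & $\PiP$ & \cite{kop10,kop15,cm}\\
at most $f(n)$ & $\mathrm{co}\mathcal N_f$ &
 $\mathrm{co}\mathcal N_f^{\SAT}$ & \textbf{Theorem \ref{main}}\\
unrestricted & coNEXP & coNEXP & \cite{hh}; universality:
 \textbf{Corollary \ref{cor}}\\
\hline
\end{tabular}
\end{center}

The first and last rows are special cases of the middle one. It follows,
with no complexity assumption, that the problems for regular grammars leave
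coNP as soon as $f$ is unbounded. Universality over unrestricted alphabets
was left open in \cite{kop10}, and we do not know of an earlier solution.

The algorithms guess a counterexample, so its length is the basic quantity.
Let $\Wcf(n,d)$ be the least number such that, whenever
$\out(G)\not\subseteq\out(H)$ for grammars with $d$ letters and at most $n$
states each, some vector of $\out(G)\setminus\out(H)$ has coordinate sum at
most $\Wcf(n,d)$. Define $\Wreg(n,d)$ likewise for regular grammars. The main
technical result of \cite{kop10,kop15} is that $\log\Wcf(n,d)$ is polynomial
in $n$ for fixed $d$. In Theorems \ref{cfupper} and \ref{cflower}, we show
that for some absolute constants $c,C>0$,
\[
 (cn/d)^{d+1}\le\log\Wcf(n,d)\le(Cn/d)^{d+1}\qquad(n\ge Cd).
\]
In Theorems \ref{regupper} and \ref{reglower}, we show that for fixed
$d\ge2$,
\[
 \Omega\bigl(\sqrt{n^d\log\log n}\bigr)\le\log\Wreg(n,d)
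 \le O\bigl(\sqrt{n^d\log n}\bigr).
\]
So the optimal exponents are $d+1$ and $d/2$. For $d=1$ these exponents are
familiar from the conversion of unary grammars \cite{psw} and unary automata
\cite{chrobak} to deterministic automata. The count behind the context-free
upper bound, one determinant for each set of $d$ states, is Kopczy\'nski's.
Our additions to it are the uniformity in $d$ and the matching lower bound.

We also need a faster membership test. Theorem \ref{regmem} decides
membership for regular grammars in time $n^{O(d)}$, up to a polynomial in the
bit length of the vector. The method of To \cite{to} gives $n^{O(d^2)}$.

\section{Overview}

This section describes the arguments informally.

Suppose that $v$ is a very long counterexample. By Dirichlet's theorem, some
short integer vector $r$ points in almost the same direction. As in the
rounding method of Frank and Tardos \cite{ft}, a linear form with small
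coefficients which does not vanish on $r$ has the same sign on $v$ and $r$.
Thus we can move from $v$ a long way along $r$ without entering or leaving
any relevant cone, and both Parikh images are periodic along the way (Lemma
\ref{ray}). Subtracting one period gives a shorter counterexample. This
replaces the subdivision into regions used in \cite{kop10}.

It remains to bound the period. Each choice of $d$ states contributes one
modulus. For automata we show more: the moduli which matter are bounded by
the volumes of pairwise disjoint boxes in the set of $d$-tuples of states
(Lemma \ref{boxes}). Their sum is therefore at most $n^d$, and their least
common multiple is bounded by Landau's function.

For the lower bounds, we let a grammar choose a modulus digit by digit,
spending a constant number of letters on each digit. With $O(d)$ letters it
can then inspect a number $t$ modulo any of $n^{\Omega(d)}$ consecutive
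integers. Using residues as a memory goes back to \cite{sm}, and Haase
\cite{haase} used it at the exponential scale. Our moduli are not coprime,
but at least half of them can store almost arbitrary data. We store a
computation in those as a linked list.

\section{Geometry of Long Vectors}

For a vector $v$ we write $|v|=\sum_i|v_i|$ and $\|v\|=\max_i|v_i|$. The set
of integers from $a$ to $b$ is $[a..b]$, and logarithms are binary. For a
finite $Y\subseteq\N^d$, the sets $\N Y$ and $\cone(Y)$ consist of the
combinations of $Y$ with nonnegative integer and nonnegative real
coefficients, respectively. In this section $A\ge1$ and $B\ge2$ are integers.
We often use the fact that a determinant is bounded by the product of the
norms $|\cdot|$ of its columns.

\begin{lemma}\label{cramer}
For each linearly independent $P\subseteq\N^d$ there is an integer
$1\le\mu(P)\le\prod_{p\in P}|p|$, computable in polynomial time, such that
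$\mu(P)r$ is an integer combination of $P$ for each $r\in\Z^d$ in the span of
$P$.
\end{lemma}

\begin{proof}
Take the absolute value of a nonzero maximal minor of the matrix with columns
$P$, and apply Cramer's rule.
\end{proof}

Part (a) of the next lemma is the exchange argument of \cite{kop10}. Part (b)
is a variant of the argument of Eisenbrand and Shmonin \cite{es}.

\begin{lemma}\label{exchange}
Let $Y\subseteq\N^d\setminus\{0\}$ consist of vectors with $|y|\le B$. Each
$u\in\N Y$ has a representation $u=\sum_y m_yy$, $m_y\in\N$, with the
following properties.
\begin{enumerate}
\item[(a)] The set $P=\{y:m_y\ge B^d\}$ is linearly independent, and
$|\sum_{y\notin P}m_yy|\le B^{4d}$.
\item[(b)] If at least $s$ coefficients are at least $K$, where $K$ is a
positive integer, then $(K+1)^s\le(sKB+1)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the lexicographically largest of the finitely many representations.
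There is no nonzero integer relation $\sum\alpha_yy=0$ with
$|\alpha_y|\le m_y$ for all $y$, since one of $m+\alpha$ and $m-\alpha$ would
be larger.

A minimal dependent subset of $Y$ satisfies a relation whose coefficients
are, up to sign, minors of order at most $d$. These are bounded by $B^d$, so
$P$ is independent. The remaining sum has norm at most
$(B+1)^dB^dB\le B^{4d}$. In (b), the $(K+1)^s$ combinations of the $s$
vectors with coefficients in $[0..K]$ are distinct, and lie in $[0..sKB]^d$.
\end{proof}

Put $Q=(2dB^d)^d$ and $C_0=4QAB^d$.

\begin{definition}
A \textbf{direction} of $v\in\N^d\setminus\{0\}$ is a vector $r\in\N^d$ with
\[
 1\le\|r\|\le Q,\qquad
 \Bigl\|r-\frac{\|r\|}{\|v\|}\,v\Bigr\|\le\frac1{2dB^d}.
\]
\end{definition}

A direction always exists. Dirichlet's theorem on simultaneous approximation
gives $q\in[1..Q]$ and $r\in\Z^d$ with
$\bigl\|r-qv/\|v\|\bigr\|\le1/(2dB^d)$. The entries of $r$ then lie in
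$[0..q]$, and one of them equals $q$.

\begin{lemma}\label{ray}
Let $v\in\N^d$ with $\|v\|>C_0$, let $r$ be a direction of $v$, and put
$m_0=\|v\|/(4\|r\|)$. Let $w\in\N^d$ with $|w|\le A$, and let
$P\subseteq\N^d$ be linearly independent, with $|p|\le B$ for $p\in P$.
Suppose that $v-mr\in w+\N P$ for an integer $m\le m_0$. Then
$r\in\cone(P)$, and $v-m'r\in w+\N P$ for every integer $m'\le m_0$ with
$m'\equiv m\pmod{\mu(P)}$.
\end{lemma}

\begin{proof}
Extend $P$ by unit vectors to an invertible matrix. The rows of its adjugate,
with suitable signs, describe $\cone(P)$ by inequalities $\phi(x)\ge0$, where
each $\phi$ has integer coefficients of absolute value at most $B^d$. (An
equation counts as two inequalities.) For each such $\phi$,
\[
 \Bigl|\phi(r)-\frac{\phi(v)}{4m_0}\Bigr|\le\frac12,\qquad
 |\phi(w)|\le AB^d<m_0.
\]
If $\phi(r)\ge1$, then $\phi(v)\ge2m_0\phi(r)$, so for all $m'\le m_0$ we have
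\[
 \phi(v-m'r-w)\ge m_0\phi(r)-\phi(w)>0.
\]
If $\phi(r)\le-1$, the same expression is negative for all $m'\le m_0$, which
is impossible at $m'=m$. If $\phi(r)=0$, it does not depend on $m'$. Hence
$r\in\cone(P)$, and $v-m'r-w\in\cone(P)$ for all $m'\le m_0$. When
$m'\equiv m\pmod{\mu(P)}$, the coordinates of this vector in $P$ are
integers, by Lemma \ref{cramer}.
\end{proof}

In particular, let $L$ be a union of such sets $w+\N P$. For integers
$m\le m_0$, the truth of $v-mr\in L$ then depends only on $m$ modulo
\begin{equation}\label{period}
 p_0=(B^d)!\,.
\end{equation}
The size of $p_0$ will play no role.

\section{Commutative Grammars}

We use the model of \cite{kop10}. A \textbf{grammar} has an alphabet of $d$
letters, a set $S$ of states (nonterminals), an initial state, and a set of
transitions. A transition replaces a state by at most one letter and at most
two states. The grammar is \textbf{regular} if each transition produces at
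most one state; this is a nondeterministic finite automaton. Longer right
sides can be simulated with additional states. Throughout, $|S|\le n$. Adding
unused states if necessary, we assume $n\ge2$ and $d\le n$.

A \textbf{run} is a complete derivation tree from the initial state. A
\textbf{cycle} from $s$ is a derivation tree from $s$ with exactly one
unexpanded leaf, whose state is again $s$. For such a tree $D$, the vector
$\out(D)\in\N^d$ counts the letters produced, and $\supp(D)$ is the set of
states which occur. The set of outputs of runs is $\out(G)$. For
$T\subseteq S$, let $\out_T(G)$ be the set of outputs of runs whose support
contains $T$.

From now on we use the constants
\[
 (B,A_0)=\begin{cases}(n,\ n(n+1))&\text{for regular grammars,}\\
 (n2^n,\ 2^{n(n+1)})&\text{for general grammars,}\end{cases}
 \qquad A=A_0+2B^{4d}.
\]
Thus $\log C_0=O(d^2\log n)$ in the regular case, and
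$\log C_0=O(n^2+d^2n)$ in general.

Let $Y_T$ be the set of nonzero outputs $y$, with $|y|\le B$, of cycles from
states in $T$. A cycle can be inserted wherever its state occurs, so
\begin{equation}\label{insert}
 \out_T(G)+\N Y_T\subseteq\out_T(G).
\end{equation}
The next two lemmas are the decomposition from \cite{parikh,kop10}, with
explicit constants.

\begin{lemma}\label{skeleton}
For each run $D$ there is a run $D_0$ with the same support such that
$|\out(D_0)|\le A_0$ and $\out(D)\in\out(D_0)+\N Y_{\supp(D)}$.
\end{lemma}

\begin{proof}
Mark one node for each state of $\supp(D)$. If a node $x$ has a proper
descendant $y$ with the same state, call the subtree of $x$ minus the subtree
of $y$ a \emph{piece}. As long as there is a piece without marked nodes, cut
out a minimal one. By minimality, no state repeats on the path from $x$ to
the parent of $y$, or on a branch of a subtree hanging from this path. So the
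piece is a cycle with at most $B$ nodes.

When we stop, no state occurs $n+2$ times on a branch, since one of the
resulting $n+1$ disjoint pieces would have no marked node. Each branch thus
has at most $n(n+1)$ nodes, and the tree has at most $A_0$.
\end{proof}

Define
\[
 L_T=\{w\in\out_T(G):|w|\le A_0+B^{4d}\}+\N Y_T.
\]
By \eqref{insert}, $L_T\subseteq\out_T(G)$.

\begin{lemma}\label{normal}
We have $\out(G)=\bigcup_{|T|\le d}L_T$. Each $L_T$ is a union of sets
$w+\N P$ with $|w|\le A$ and $P\subseteq Y_T$ linearly independent.
\end{lemma}

\begin{proof}
Decompose a run by Lemma \ref{skeleton}, and apply Lemma \ref{exchange}(a) to
the part in $\N Y_{\supp(D)}$. Insert the cycles with outputs outside $P$
into $D_0$. For each element of $P$, put into $T$ a state of $\supp(D)$ which
has a cycle with this output. Then $\out(D)\in L_T$. The second claim is
Lemma \ref{exchange}(a) for $Y_T$.
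\end{proof}

\begin{proposition}[\cite{esparza,kop10}]\label{np}
Given $G$, $T$ and $v$ in binary, deciding whether $v\in\out_T(G)$, and
whether $v\in Y_T$, is in NP. The alphabet is part of the input.
\end{proposition}

Indeed, a multiset of transitions comes from a run or a cycle iff it is
connected and satisfies the linear Euler condition \cite[Section 4]{kop10}.
After guessing which transitions occur, one is left with an integer program.

\section{Membership checking}

A counterexample may have $n^{\Theta(d)}$ bits. We show how to verify one in
time $n^{O(d)}$.

\begin{theorem}\label{regmem}
For a regular grammar $G$, one can decide whether $v\in\out(G)$ in
deterministic time $(n^d\log(2+|v|))^{O(1)}$.
\end{theorem}

\begin{proof}
Here $B=n\ge d$. Both $2^{4n}$ and $(n+1)^4$ exceed $4n^3+1$. Hence Lemma
\ref{exchange}(b), used with $K=1$ and $K=n$, gives representations in which
fewer than $4n^2$ coefficients are nonzero, and fewer than $4d$ are at least
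$n$. Apply this to the cycles in Lemma \ref{skeleton}, and insert those with
coefficients below $n$ into $D_0$. The new run has output of norm at most
$n(n+1)+4n^4\le5n^4$. Thus $v\in\out(G)$ iff there are $T$ and $w$ with
\[
 |T|<4d,\qquad w\in\out_T(G),\qquad |w|\le5n^4,\qquad v-w\in\N Y_T.
\]
There are $n^{O(d)}$ sets $T$. For each of them, we list the vectors $w$ and
the set $Y_T$ by graph search, remembering the current state, the output so
far, and the visited part of $T$. This takes time $n^{O(d)}$.

To test whether $u\in\N^d$ lies in $\N Y_T$, we use halving, in the spirit of
\cite{jr}. Compute $Z=\{z\in\N Y_T:|z|\le4n^3\}$ by graph search. Taking the
coefficients of a sparse representation modulo 2, we see that $u\in\N Y_T$
iff $u=z+2u'$ for some $z\in Z$ and $u'\in\N Y_T$. So $u\in\N Y_T$ iff $0$ is
reachable from $u$ by steps $x\mapsto(x-z)/2$, $z\in Z$, within $\N^d$. This
takes $O(\log(2+|u|))$ steps, if it is possible at all. Every vector reached
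in $i$ steps is within $4n^3$ of $u/2^i$ in each coordinate, so there are
only $n^{O(d)}$ of them for each $i$.
\end{proof}

For context-free grammars, the point of the next theorem is that the queries
are much shorter than $v$.

\begin{theorem}\label{cfmem}
There is a nondeterministic algorithm for deciding whether $v\in\out(G)$
which runs in time $(n^d\log(2+|v|))^{O(1)}$ and asks SAT queries of length
$n^{O(1)}$. Some branch gives an answer, and all answers given are correct.
\end{theorem}

\begin{proof}
For each $T$ with $|T|\le d$, start with $u=v$ and repeat the following while
$\|u\|>2C_0$.

Guess a direction $r$ of $u$, check it, and put $m_0=\|u\|/(4\|r\|)$. Use the
oracle to search for an independent $P\subseteq Y_T$ with $r\in\cone(P)$. By
Proposition \ref{np}, this is an NP search problem of size $n^{O(1)}$. If
there is no such $P$, then $u\notin L_T$ by Lemmas \ref{ray} and
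\ref{normal}, and we discard $T$. Otherwise, let $m$ be the largest multiple
of $\mu(P)$ not exceeding $m_0$, and replace $u$ by $u'=u-mr$.

By the definition of a direction, $u_i\ge2m_0r_i$ for each $i$, so
$u'\in\N^d$. Since $m_0>2B^d$, we have $m\ge m_0/2$, so
$|u'|\le(1-\frac1{8d})|u|$. The loop therefore ends after
$O(d\log(2+|v|))$ rounds. Moreover, $mr\in\N Y_T$, which has two
consequences.
\begin{itemize}
\item If $u'\in\out_T(G)$, then $u\in\out_T(G)$, by \eqref{insert}.
\item If $u\in L_T$, then $u+(p_0-1)mr\in L_T$, and so $u'\in L_T$ by the
periodicity \eqref{period}.
\end{itemize}

When the loop ends, $u$ has $n^{O(1)}$ bits, and we ask the oracle whether
$u\in\out_T(G)$. We answer yes iff this holds for some $T$. By the first
point, a positive answer is correct. By the second point and Lemma
\ref{normal}, the answer is positive whenever $v\in\out(G)$.
\end{proof}

\section{Inclusion checking}

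Let $G$ and $H$ have at most $n$ states each. In this section, $Y_T$ and
$L_T$ refer to $H$.

\begin{definition}
Let $r\in\N^d\setminus\{0\}$. A positive integer $\pi$ is an
\textbf{$r$-step} of $H$ if, for each $T$ with $|T|\le d$ and
$r\in\cone(Y_T)$, there is $a\in\N$ such that
\[
 \out_T(H)+(\pi+ja)r\subseteq\out_T(H)\qquad\text{for all integers }j\ge1.
\]
\end{definition}

\begin{lemma}\label{window}
Suppose that $H$ has an $r$-step at most $\pi^*$ for every $r$. Then a vector
$v\in\out(G)\setminus\out(H)$ with minimal $|v|$ satisfies
$\|v\|\le C_0\pi^*$.
\end{lemma}

\begin{proof}
Suppose not. Let $r$ be a direction of $v$, and let $\pi\le\pi^*$ be an
$r$-step. In Lemma \ref{ray} we have $m_0>B^d\pi$. By that lemma and Lemma
\ref{normal} for $G$, there is $g\in[1..B^d]$ such that $v'=v-g\pi r$ lies in
$\out(G)$. By minimality, $v'\in\out(H)$, so $v'\in L_T$ for some $T$ with
$|T|\le d$. Lemma \ref{ray} gives $r\in\cone(Y_T)$. Using the definition of a
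step $g$ times, with $j=p_0$, we get
\[
 v+gp_0ar=v'+g(\pi+p_0a)r\in\out(H).
\]
By the periodicity \eqref{period}, $v\in\out(H)$, a contradiction.
\end{proof}

\begin{theorem}\label{cfupper}
There is an absolute constant $C$ such that
$\log\Wcf(n,d)\le(Cn/d)^{d+1}$ for all $d\le n$.
\end{theorem}

\begin{proof}
Fix $r$. For each $T$ with $|T|\le d$ and $r\in\cone(Y_T)$,
Carath\'eodory's theorem gives an independent $P_T\subseteq Y_T$ with
$r\in\cone(P_T)$. Then $\mu(P_T)r\in\N Y_T$. By \eqref{insert}, the product
of the numbers $\mu(P_T)$ is an $r$-step, with $a=0$. There are at most
$(en/d)^d$ factors, each at most $B^d\le2^{2dn}$. Lemma \ref{window} gives
\[
 \log\Wcf(n,d)\le2dn(en/d)^d+O(n^2+d^2n)=O\bigl(d^3e^d(n/d)^{d+1}\bigr).
 \qedhere
\]
\end{proof}

For regular grammars the exponent can be halved. Let $F(N)$ be Landau's
function, the largest least common multiple of positive integers with sum at
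most $N$. We have $\ln F(N)\sim\sqrt{N\ln N}$ \cite{landau}.

\begin{lemma}\label{boxes}
A regular grammar $H$ has an $r$-step at most $F(n^d)$, for every $r$.
\end{lemma}

\begin{proof}
View $H$ as a directed multigraph on $S$. A \emph{circulation} is a multiset
of edges which enters each state as often as it leaves it. Its
\emph{components} are the connected components of the graph formed by its
edges. Each of them has an Euler tour.

A \emph{$T$-circulation} is a circulation whose output is a positive integer
multiple of $r$, and all of whose components meet $T$. Call $T\subseteq S$
\emph{good} if a $T$-circulation exists. If $r\in\cone(Y_T)$, then $T$ is
good, because the coefficients can be chosen rational. A sum of
$T$-circulations is a $T$-circulation. So for a good $T$ there is one, $z_T$,
whose edge set $E_T$ contains the edge sets of all the others. We claim that
\begin{equation}\label{mono}
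 E_{T'}\subseteq E_T\quad\text{if $T,T'$ are good and $T'$ consists of
 vertices of $E_T$.}
\end{equation}
Indeed, each component of $z_{T'}$ touches a component of $z_T$, so
$z_T+z_{T'}$ is a $T$-circulation.

Let $\mathcal E$ be the family of inclusion-minimal sets among the $E_T$.
Consider $E=E_T\in\mathcal E$. Decompose $z_T$ into simple cycles. By
Carath\'eodory's theorem, there are simple cycles $c_1,\dots,c_k$ in $E$,
$1\le k\le d$, whose outputs are independent and have $r$ as a combination
with positive coefficients. Let $K_i$ be the vertex set of the component of
$E$ containing $c_i$. By Lemma \ref{cramer}, there is a positive integer
\[
 g_E\le\prod_i|\out(c_i)|\le\prod_i|K_i|
\]
such that $g_Er$ is the output of a circulation $y_E$ which is a positive
integer combination of $c_1,\dots,c_k$.

Form $T'$ by choosing a vertex on each $c_i$. Then $y_E$ is a
$T'$-circulation, so $E_{T'}=E$ by \eqref{mono} and minimality. Thus every
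component of $E$ meets $T'$. In other words, $K_1,\dots,K_k$ lists all the
components of $E$, possibly with repetitions. Put
\[
 \mathrm{Box}(E)=K_1\times\dots\times K_k\times K_1^{d-k}\subseteq S^d.
\]
Let $T''$ be the set of entries of any tuple in this box. It meets every
component of $E$, so $z_T$ is a $T''$-circulation. Again \eqref{mono} and
minimality give $E_{T''}=E$. Hence each tuple in $\mathrm{Box}(E)$ determines
$E$, and the boxes are pairwise disjoint. Therefore
\[
 \sum_{E\in\mathcal E}g_E\le\sum_{E\in\mathcal E}|\mathrm{Box}(E)|\le n^d,
\]
and $\pi=\lcm\{g_E:E\in\mathcal E\}$ is at most $F(n^d)$.

Finally, let $T$ be any good set. Write $\out(z_T)=ar$, and choose
$E\in\mathcal E$ with $E\subseteq E_T$. For $j\ge1$, the circulation
$jz_T+(\pi/g_E)y_E$ has edge set $E_T$ and output $(\pi+ja)r$. The Euler
tours of its components can be inserted into any run which visits all of
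$T$. So $\pi$ is an $r$-step.
\end{proof}

\begin{theorem}\label{regupper}
For all $d\le n$ we have $\Wreg(n,d)\le n^{O(d^2)}F(n^d)$. In particular,
$\log\Wreg(n,d)=O(\sqrt{n^d\log n})$ for fixed $d$.
\end{theorem}

\begin{proof}
Combine Lemmas \ref{window} and \ref{boxes}.
\end{proof}

\section{Can counterexamples be shorter?}

We now show that the exponents $d+1$ and $d/2$ cannot be lowered, even for
universality. We start with a classical count for consecutive integers
(compare \cite{erdos}), which will also be used in the next section.

\begin{lemma}\label{consec}
Let $I$ consist of $N\ge2$ consecutive positive integers. For $m\in I$, put
$s(m)=\gcd(m,\lcm(I\setminus\{m\}))$. Every prime power dividing $s(m)$ is
less than $N$, and
\[
 \prod_{m\in I}s(m)\le N^{2N},\qquad \lcm(I)\ge(\min I/N^2)^N.
\]
\end{lemma}

\begin{proof}
A prime power $q$ dividing $s(m)$ divides two elements of $I$, so $q<N$. It
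divides at most $\lceil N/q\rceil\le2\lfloor N/q\rfloor$ elements of $I$. By
Legendre's formula, $\prod s(m)$ divides $(N!)^2$. If we compute $\lcm(I)$ by
adding the elements one at a time, then adding $m$ multiplies the result by
at least $m/s(m)$.
\end{proof}

Let $e_1,\dots,e_d$ be the unit vectors and $\one$ their sum. Choose bases
$b_1,\dots,b_{d-1}\ge2$, and nonempty finite sets of digits
$U_1,\dots,U_d\subseteq\{2,3,\dots\}$. Put $e_0=0$ and $b_d=0$. For
$a\in U_j$, let
\[
 c_j(a)=a\one+b_je_j-e_{j-1}\in\N^d,\qquad
 J_j(a)=\begin{cases}[1..a-1]&j=1,\\ [0..a]&j>1.\end{cases}
\]
Define, using sums of sets,
\[
 \Lambda=\sum_{j=1}^{d-1}[0..b_j-1]\,e_j+
 \sum_{j=1}^d\ \bigcup_{a\in U_j}\bigl(\N c_j(a)+J_j(a)\one\bigr).
\]
For $\bar a\in U_1\times\dots\times U_d$, put
$M(\bar a)=a_1+b_1(a_2+b_2(\cdots+b_{d-1}a_d))$.

\begin{lemma}\label{digits}
For $t\in\N$, we have $t\one\in\Lambda$ iff some $M(\bar a)$ does not divide
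$t$.
\end{lemma}

\begin{proof}
Fix $\bar a$. Put $M_d=a_d$ and $M_j=a_j+b_jM_{j+1}$, so that
$M_1=M(\bar a)$. The elements of $\Lambda$ obtained with these digits are
\[
 \sum_{j<d}o_je_j+\sum_j\lambda_jc_j(a_j)+o\one,\qquad
 0\le o_j<b_j,\quad\lambda_j\in\N,\quad1\le o<\sum_ja_j.
\]
The last coordinate is $t=\sum_j\lambda_ja_j+o$. For $j<d$, coordinate $j$
equals $t+o_j+b_j\lambda_j-\lambda_{j+1}$. So the vector is $t\one$ iff
$\lambda_{j+1}=b_j\lambda_j+o_j$ for all $j<d$, and in that case
\[
 t=\lambda_1M_1+\sum_{j<d}o_jM_{j+1}+o.
\]
Let $R_j$ be the set of numbers $\sum_{j\le i<d}o_iM_{i+1}+o$ with
$0\le o_i<b_i$ and $1\le o<a_j+\dots+a_d$. Then $R_d=[1..M_d-1]$, and by
downward induction
\[
 R_j=[0..b_j-1]M_{j+1}+R_{j+1}+[0..a_j]=[1..M_j-1].
\]
So the possible values of $t$ are exactly those not divisible by $M_1$.
\end{proof}

Let $H$ generate the union of $\Lambda$, $\{0\}$, and
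$\N^d\setminus\N\one$. For $d\ge2$, the last set is the union over $i$ of
\[
 \{x:x_i>x_{i+1}\}=e_i+\N\bigl(\{e_i+e_{i+1}\}\cup\{e_j:j\ne i+1\}\bigr),
\]
with cyclic indices, so it has a regular grammar with $O(d)$ states. By Lemma
\ref{digits}, the shortest vector outside $\out(H)$ is
$\lcm_{\bar a}M(\bar a)\cdot\one$. We compare $H$ with the one-state grammar
for $\N^d$.

\begin{theorem}\label{cflower}
There are absolute constants $c,C>0$ such that
$\log\Wcf(n,d)\ge(cn/d)^{d+1}$ whenever $n\ge Cd$.
\end{theorem}

\begin{proof}
Let all bases equal $b\ge2$, and let $X=2^{3db}$. Take $U_1=X+[2..b+1]$, and
$U_j=[2..b+1]$ for $j>1$. The numbers $M(\bar a)$ are $N=b^d\le2^{db}$
consecutive integers above $X$. By Lemma \ref{consec}, the logarithm of their
least common multiple is at least $db^{d+1}$.

We count the states of $H$. With $O(d)$ states we generate all prefix and
suffix sums of $e_1,\dots,e_d$, and hence $\one$ and all $\one-e_{j-1}$. With
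$O(b)$ more we generate $a\one$ and $[0..a]\one$ for all $a\le b+1$. Repeated
doubling gives $X\one$ and $[0..X]\one$ with $O(db)$ states. For each $j$,
the vector $be_j$ and the set $[0..b-1]e_j$ take $O(b)$ states. After that,
each pair $(j,a)$ takes $O(1)$ states. The total is $O(db)$, so we can choose
$b=\Omega(n/d)$.
\end{proof}

\begin{theorem}\label{reglower}
For fixed $d\ge2$, we have $\log\Wreg(n,d)=\Omega(\sqrt{n^d\log\log n})$.
\end{theorem}

\begin{proof}
Let $\omega$ be the largest product of an initial segment of the primes which
does not exceed $n^{1/4}$. By the estimates of Chebyshev and Mertens, the
integers coprime to $\omega$ have density $O(1/\log\log n)$. For a small
constant $\varepsilon>0$, let $b=\lfloor\varepsilon\sqrt n\rfloor$, and let
$b_1$ be the largest multiple of $\omega$ not exceeding
$\varepsilon\sqrt{n\log\log n}$. All other bases equal $b$. Let $U_1$ consist
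of the elements of $[2..b_1+1]$ coprime to $\omega$, and let $U_j=[2..b+1]$
for $j>1$.

A regular grammar realizes the sums in $\Lambda$ by concatenation. It needs
$O(b_1)$ states for each digit in $U_1$, and $O(b)$ for each other digit. The
total is $O(|U_1|b_1+b^2)=O(\varepsilon^2n)$, which is at most $n$ for small
$\varepsilon$ and large $n$.

The numbers $M(\bar a)$ are the integers coprime to $\omega$ in an interval
of length $N=b_1b^{d-1}$ which starts at $O(N/b)$. For large $n$, they
include all primes between $N/2$ and $N$. The product of these primes is
$2^{\Omega(N)}$.
\end{proof}

\section{Lower bounds and completeness}

Let $f$ be as in the introduction. An instance is \textbf{$f$-restricted} if
it has at most $f(n)$ letters, where $n$ is the largest number of states of
its grammars.

\begin{theorem}\label{main}
Under polynomial-time many-one reductions, the $f$-restricted inclusion,
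equivalence and universality problems are $\mathrm{co}\mathcal N_f$-complete
for regular grammars, and $\mathrm{co}\mathcal N_f^{\SAT}$-complete for
context-free grammars.
\end{theorem}

For the upper bounds, guess a counterexample with $n^{O(d)}$ bits (Theorem
\ref{cfupper}), and verify it by Theorem \ref{regmem} or \ref{cfmem}.
Universality is a special case of the other two problems, so it remains to
prove that it is hard.

Fix a machine witnessing that a language is in $\mathcal N_f$ or
$\mathcal N_f^{\SAT}$, with constant $c$. Let $x$ be an input of length
$\ell\ge2$, and put $d_0=f(\ell^c)$. We construct, in time polynomial in
$\ell$, a grammar with at most $d_0$ letters which is universal iff $x$ is
rejected. It will be regular if there is no oracle. Adding $\ell^c$ unused
states then makes it $f$-restricted.

If $d_0<67$, the machine runs on $x$ for at most $\ell^{67c}$ steps.
Acceptance within this time is in NP, or in $\mathrm{\Sigma_2^P}$ with the
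oracle. So we can use the known reductions: universality over one letter is
coNP-hard for regular grammars \cite{sm}, and $\PiP$-hard for context-free
grammars \cite{cm}. From now on, let $k=\lfloor d_0/67\rfloor\ge1$.

\paragraph{Computations as words.}
Pad all queries to a common length $q=\ell^{O(1)}$. Let the machine guess the
answers of the oracle. It verifies each positive answer by guessing an
assignment, and keeps a list of the queries with negative answers. We may
assume that it has one tape, and that it idles after accepting, with each
listed query written on $q$ consecutive tape cells, the first of them
flagged. Its running time is $\ell^{O(k)}$. Let $\theta=\ell^{O(k)}$ be a
power of two exceeding its time and space.

The standard encoding by tiles \cite{boas} represents accepting computations
as tilings of a $\theta\times\theta$ square by a fixed set of tiles $\Gamma$.
The last row displays the final tape, so each tile carries a bit and possibly
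a flag. We read the square row by row. Then $x$ is accepted iff there is a
word $w_0\dots w_{\theta^2-1}$ over $\Gamma$ such that:
\begin{enumerate}
\item[(i)] No tuple $(p,w_p,p',w_{p'})$ is \emph{bad}. A tuple is bad if it
puts a forbidden tile on the border of the square, or mismatched tiles at
adjacent positions ($p'=p+1$ within a row, or $p'=p+\theta$).
\item[(ii)] If $p$ is in the last row and $w_p$ is flagged, then
$\bit(w_p)\dots\bit(w_{p+q-1})\notin\SAT$.
\end{enumerate}
The input $x$ affects only the tiles allowed at the first $O(\ell)$
positions. Condition (i) ensures that the strings in (ii) fit in the last
row. If there is no oracle, then $q=0$ and no tile is flagged.

\paragraph{Words as numbers.}
Choose a power of two $b=\ell^{O(1)}$ such that $N=b^k$ is at least
$2\theta^2$ and at least $|\Gamma|+2$. Identify $\Gamma$ with a subset of
$[1..N-2]$, and put $X=2^qN^7$. A \emph{cell} is a number $i\in[0..N-1]$, and
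its modulus is
\[
 m_i=X-N+1+i.
\]
A \emph{record} is a number $\rho\in[0..X-1]$, written as
\[
 \rho=\sum_{h=0}^6\sigma_hN^h+N^7y,\qquad0\le\sigma_h<N,\quad0\le y<2^q.
\]
We call $\sigma_4$ its \emph{tile}, $\sigma_5$ its \emph{position}, and
$\sigma_6$ its \emph{pointer}. We treat $y$ also as a string
$y_0\dots y_{q-1}$ of bits. The record is \emph{active} if
$\sigma_4\in\Gamma$. A number $t\in\N$ \emph{shows} $\rho$ in cell $i$ if
$t\in\rho+m_i\N$.

We say that $t$ has a \emph{defect} if it shows records $\rho,\rho'$ in cells
$i,i'$, not necessarily distinct, such that one of the following holds.
Primed fields belong to $\rho'$.
\begin{enumerate}
\item $i=N-1$, and $\rho$ is inactive or $\sigma_5\ne0$.
\item $\rho$ is active, $\sigma_5<\theta^2-1$, $\sigma_6=i'$, and $\rho'$ is
inactive or $\sigma'_5\ne\sigma_5+1$.
\item Both records are active, and
$(\sigma_5,\sigma_4,\sigma_5',\sigma_4')$ is bad.
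\item Both records are active, $\sigma_5'=\sigma_5+j$ with $0\le j<q$, and
$y_j\ne\bit(\sigma_4')$.
\item $\rho$ is active, $\sigma_5$ is in the last row, $\sigma_4$ is flagged,
and $y\in\SAT$.
\end{enumerate}

\begin{lemma}\label{encode}
The input $x$ is accepted iff some $t\in\N$ has no defect.
\end{lemma}

\begin{proof}
Let $t$ have no defect. It shows the record $t\bmod m_i$ in each cell $i$.
Start in cell $N-1$ and follow the pointers of these records. By 1 and 2, we
meet active records with positions $0,1,\dots,\theta^2-1$. Their tiles form a
word which satisfies (i) by 3, and (ii) by 4 and 5.

Conversely, let $w$ satisfy (i) and (ii). Apply Lemma \ref{consec} to
$I=\{m_0,\dots,m_{N-1}\}$. At least $N/2\ge\theta^2$ cells satisfy
$s(m_i)\le N^4$. Cell $N-1$ is among them: its modulus $X$ is a power of two,
so $s(X)<N$. Choose distinct such cells $i_0=N-1,i_1,\dots,i_{\theta^2-1}$.

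Let $\rho_p$ be a record with tile $w_p$, position $p$, pointer $i_{p+1}$,
and $y_j=\bit(w_{p+j})$, where values beyond the end of the word are taken to
be 0. The fields $\sigma_0,\dots,\sigma_3$ offer $N^4$ consecutive values, so
we can choose them to make $\rho_p$ divisible by $s(m_{i_p})$. Then some
nonnegative multiple $t_p$ of $\lcm(I\setminus\{m_{i_p}\})$ is congruent to
$\rho_p$ modulo $m_{i_p}$. The sum $t=\sum_pt_p$ is congruent to $\rho_p$
modulo $m_{i_p}$ for each $p$, and to 0 modulo all other $m_i$.

If two distinct records are congruent modulo $m_i$, then the smaller is below
$N$ and the larger is above $X-N$. Their tiles are $0$ and $N-1$, so both are
inactive. Hence $t$ shows only $\rho_p$ in cell $i_p$, and only inactive
records in the other cells. None of the five defects can occur.
\end{proof}

\paragraph{Defects as runs.}
To finish the proof of Theorem \ref{main}, we need a grammar which finds
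defects. Checking an equation with a pair of letters, padded to a large
common value, is a device of Haase and Hofman \cite{hh}.

\begin{lemma}\label{grammar}
One can construct in time $\ell^{O(1)}$ a grammar with at most $67k$ letters
which is universal iff every $t\in\N$ has a defect. It is regular if $q=0$.
\end{lemma}

\begin{proof}
\emph{Tests.} Consider automata which read, in $k$ steps and in parallel, the
base $b$ digits of the sixteen numbers
$i,\sigma_0,\dots,\sigma_6,i',\sigma'_0,\dots,\sigma'_6$, starting from the
least significant ones. Their alphabet has size $b^{16}=\ell^{O(1)}$. A
deterministic automaton of polynomial size can compare a number with a
constant, check that two numbers differ by a given constant, or check a
residue modulo the power of two $\theta$. Conditions 1--5 are therefore a
union of polynomially many \emph{tests}. Each test consists of an automaton
of polynomial size and a condition on $y$, which is empty, or fixes one bit,
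or says that $y\in\SAT$. We first build a grammar for a single test.

\emph{Equations.} Let $\rho[j]$ and $i[j]$ denote digits in base $b$. Since
$m_i=1+i+N(N^6-1)+N^7(2^q-1)$, we have $m_i=\sum_{j=0}^{7k}m[j]b^j$, where
\[
 m[j]=\begin{cases}
 i[0]+1&j=0,\\ i[j]&0<j<k,\\ b-1&k\le j<7k,\\ 2^q-1&j=7k.
 \end{cases}
\]
So $t$ shows $\rho$ in cell $i$ iff there are natural numbers
$\lambda_0,\dots,\lambda_{7k}$ and $\kappa_0,\dots,\kappa_{7k-1}$ satisfying
the $14k$ \emph{auxiliary equations}
\[
 \lambda_{j+1}=b\lambda_j,\qquad\kappa_0=1,\qquad\kappa_{j+1}=b\kappa_j,
\]
together with
\begin{equation}\label{show}
 t=\sum_{j\le7k}m[j]\lambda_j+\sum_{j<7k}\rho[j]\kappa_j+N^7y.
\end{equation}
Take a second copy of this system for $\rho'$ and $i'$. We use one letter for
each side of each auxiliary equation, and letters $\mathsf a,\mathsf a'$ for
the right sides of the two copies of \eqref{show}. Thus each letter stands
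for a linear expression with nonnegative coefficients. The \emph{loop} of a
variable outputs each letter as many times as the coefficient of this
variable in the expression for that letter.

\emph{The grammar of a test.} For $j<7k$, the loops of $\lambda_j$,
$\kappa_j$ and their primed copies have length $O(b)$, and depend only on the
digits read in step $j\bmod k$. The grammar simulates an accepting
computation of the automaton, counting the steps. In step $h$, it passes
through a state which remembers the transition taken and carries the loops
with $j\equiv h\pmod k$, $j<7k$. This part is regular and has polynomial
size.

The grammar also offers the loops of $\lambda_{7k}$ and $\lambda'_{7k}$, and
outputs the constants 1 of the equations $\kappa_0=1$ and $\kappa'_0=1$. If
$q=0$, these outputs have constant length and $y=y'=0$, so the grammar stays
regular.

If $q>0$, we use repeated doubling to output numbers given in binary. By the
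usual reduction from circuits to subset sum, $y$ satisfies the condition of
the test iff its bits extend to a solution $(y_j)_{j<q'}\in\{0,1\}^{q'}$ of
an equation $\beta+\sum_j\alpha_jy_j=\gamma$. Here $q'\ge q$, and
$\alpha_j,\beta,\gamma\in\N$ are computable in polynomial time. By adjusting
$\beta$, we make $\gamma$ the same for all tests. The grammar chooses all
bits $y_j$ and $y'_j$ independently. It outputs $N^7y$ copies of
$\mathsf a$, $N^7y'$ copies of $\mathsf a'$, and $\beta+\sum_j\alpha_jy_j$
copies of a new letter $\mathsf s$. For $q=0$ we omit $\mathsf s$.

Finally, the grammar may output any number of copies of new letters
$\mathsf z_0,\dots,\mathsf z_{7k}$. For each auxiliary equation, it also has
a padding loop which outputs the two letters of that equation together. There
are at most $56k+2+1+(7k+1)\le67k$ letters, shared by all tests.

\emph{Correctness.} Identify letters with their counts. For $t\in\N$, let
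$v(t)$ be the unique vector with $\mathsf a=t$ which satisfies
\begin{equation}\label{line}
 \mathsf a'=\mathsf a,\quad\mathsf z_0=\mathsf a+1,\quad
 \mathsf z_{j+1}=b\,\mathsf z_j,\quad\mathsf s=\gamma,\quad
 \mathsf e=\mathsf z_{7k},
\end{equation}
where $\mathsf e$ ranges over the letters of the auxiliary equations. Suppose
that the grammar of a test generates $v(t)$. The two letters of each
auxiliary equation have equal counts, so the multiplicities of the loops
solve both systems. Thus $t$ has a defect. Conversely, a defect passes some
test and gives solutions of both systems with $\lambda_0,\lambda_0'\le t$.
Each side of an auxiliary equation is then at most
$N^7(t+1)=\mathsf z_{7k}$, so the output can be padded to $v(t)$.

\emph{The other vectors.} It remains to generate all vectors which violate an
equation of \eqref{line}. For $\mathsf s=\gamma$, which occurs only when
$q>0$, this is done by repeated doubling. Every other equation has the form
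$\mathsf u=\alpha\mathsf u'+\beta$, with distinct letters
$\mathsf u,\mathsf u'$, $\alpha\in\{1,b\}$ and $\beta\in\{0,1\}$. The pairs
$(\mathsf u,\mathsf u')$ which violate it form the union of
\[
 \N(\alpha,1)+\N(1,0)+(\beta+1,0)
\]
and
\[
 \N(\alpha,1)+\N(0,1)+
 \bigl(\{(j,0):0\le j<\beta\}\cup\{(j,1):0\le j<\alpha\}\bigr),
\]
as one sees by subtracting $(\alpha,1)$ as long as possible. With the other
letters arbitrary, these sets have regular grammars of polynomial size.

The union of all the grammars above misses exactly the vectors $v(t)$ for
which $t$ has no defect.
\end{proof}

Since $67k\le d_0$, Lemmas \ref{encode} and \ref{grammar} complete the proof
of Theorem \ref{main}.

\begin{corollary}\label{cor}
The following hold for each of inclusion, equivalence and universality.
\begin{enumerate}
\item[(a)] Over unrestricted alphabets, the problem is coNEXP-complete for
both regular and context-free grammars. This holds already with
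$\lceil n^\varepsilon\rceil$ letters, for any rational $0<\varepsilon\le1$.
\item[(b)] For regular grammars with $\lceil\log n\rceil$ letters, it is
complete for $\mathrm{coNTIME}(2^{O(\log^2n)})$.
\item[(c)] For regular grammars, the $f$-restricted problem is in coNP iff
$f$ is bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) are instances of Theorem \ref{main}. In (a), a machine
running in exponential time can answer its short SAT queries itself. For (c),
if $f$ is bounded then $\mathcal N_f=\mathrm{NP}$. Otherwise
$\mathrm{NP}\subseteq\mathrm{NTIME}(n^{f(n)})$, the function $n^{3f(n^3)}$ is
time constructible, and $(n+1)^{f(n+1)}=o(n^{3f(n^3)})$. The nondeterministic
time hierarchy theorem \cite{sfm} gives $\mathcal N_f\ne\mathrm{NP}$, so no
$\mathrm{co}\mathcal N_f$-hard problem is in coNP.
\end{proof}

\section{Conclusion}

The completeness theorems for fixed alphabets \cite{kop10} and for
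unrestricted alphabets \cite{hh} are the two ends of one statement: $d$
letters correspond to $n^{\Theta(d)}$ steps of co-nondeterministic time, and
branching adds SAT queries of polynomial length. For fixed $d$, the shortest
counterexample has, in the worst case, $\Theta(n^{d+1})$ bits for
context-free grammars and $n^{d/2+o(1)}$ bits for regular ones.

One gap remains. For regular grammars and fixed $d\ge2$, our bounds on
$\log\Wreg(n,d)$ differ by a factor of order $\sqrt{\log n/\log\log n}$. For
$d=1$ the upper bound is attained, since an automaton can use only cycles of
prime length. With more letters, the moduli in our construction come from
independent choices of digits, and we could exclude only the small prime
factors from them. We do not know whether Landau's function gives the right
order of $\log\Wreg(n,d)$ for any $d\ge2$.

\begin{thebibliography}{99}

\bibitem{cm} D.~Chistikov and R.~Majumdar. Unary pushdown automata and
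straight-line programs. \emph{ICALP} 2014. arXiv:1403.0509.

\bibitem{chrobak} M.~Chrobak. Finite automata and unary languages.
\emph{Theoret. Comput. Sci.} 47, 1986.

\bibitem{es} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer
cones. \emph{Oper. Res. Lett.} 34, 2006.

\bibitem{boas} P.~van Emde Boas. The convenience of tilings. In
\emph{Complexity, Logic, and Recursion Theory}, 1997.

\bibitem{erdos} P.~Erd\H{o}s and J.~L. Selfridge. The product of consecutive
integers is never a power. \emph{Illinois J. Math.} 19, 1975.

\bibitem{esparza} J.~Esparza. Petri nets, commutative context-free grammars,
and basic parallel processes. \emph{Fund. Inform.} 31, 1997.

\bibitem{ft} A.~Frank and \'E.~Tardos. An application of simultaneous
Diophantine approximation in combinatorial optimization.
\emph{Combinatorica} 7, 1987.

\bibitem{haase} C.~Haase. Subclasses of Presburger arithmetic and the weak
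EXP hierarchy. \emph{CSL-LICS} 2014.

\bibitem{hh} C.~Haase and P.~Hofman. Tightening the complexity of equivalence
problems for commutative grammars. \emph{STACS} 2016. arXiv:1506.07774.

\bibitem{huynh} D.~T. Huynh. The complexity of equivalence problems for
commutative grammars. \emph{Inform. and Control} 66, 1985.

\bibitem{jr} K.~Jansen and L.~Rohwedder. On integer programming and
convolution. \emph{ITCS} 2019.

\bibitem{kop10} E.~Kopczy\'nski. Complexity of problems for commutative
grammars. arXiv:1003.4105, 2010.

\bibitem{kop15} E.~Kopczy\'nski. Complexity of problems of commutative
grammars. \emph{Log. Methods Comput. Sci.} 11(1:9), 2015.

\bibitem{kt} E.~Kopczy\'nski and A.~W. To. Parikh images of grammars:
complexity and applications. \emph{LICS} 2010.

\bibitem{landau} E.~Landau. \"Uber die Maximalordnung der Permutationen
gegebenen Grades. \emph{Arch. Math. Phys.} (3) 5, 1903.

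\bibitem{parikh} R.~J. Parikh. On context-free languages. \emph{J. ACM} 13,
1966.

\bibitem{psw} G.~Pighizzini, J.~Shallit and M.-w. Wang. Unary context-free
grammars and pushdown automata, descriptional complexity and auxiliary space
lower bounds. \emph{J. Comput. System Sci.} 65, 2002.

\bibitem{sfm} J.~I. Seiferas, M.~J. Fischer and A.~R. Meyer. Separating
nondeterministic time complexity classes. \emph{J. ACM} 25, 1978.

\bibitem{sm} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring
exponential time. \emph{STOC} 1973.

\bibitem{to} A.~W. To. Parikh images of regular languages: complexity and
applications. arXiv:1002.1464, 2010.

\end{thebibliography}

\end{document}
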